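\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheoremstyle{dash}{3mm}{3mm}{\itshape}{}{\scshape}{. ---}{ }{}
\theoremstyle{dash}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The least number of quotients of two large sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset[1,X]$ and $B\subset[1,Y]$ be sets of integers with $|A|\ge\alpha X$ and $|B|\ge\beta Y$, and put $L=\log(1/\alpha\beta)$. We show that there are at least $\alpha\beta XY\exp(-(c+o(1))L/\log L)$ distinct quotients $a/b$ with $a\in A$ and $b\in B$, where $c=0.3298\ldots$ is given by $1+e^{-c}+e^{-2c}=\sqrt5$. We then show that this constant is best possible. More generally, we find an asymptotic formula for the logarithm of the largest possible loss against $\alpha\beta XY$ as $\alpha\beta\to0$, whatever the relative sizes of $\alpha$ and $\beta$. We end with an application to gaps in product sequences.
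\end{abstract}

\maketitle

\section{Introduction}

A positive proportion of the pairs of integers in $[1,X]\times[1,Y]$ are coprime, so these pairs have $\gg XY$ distinct quotients. Suppose now that $X,Y\ge1$ and $\alpha,\beta\in(0,1]$ are real numbers, and that $A$ and $B$ are sets of integers with
\begin{equation}\label{hyp}
A\subset[1,X],\qquad B\subset[1,Y],\qquad |A|\ge\alpha X,\qquad |B|\ge\beta Y .
\end{equation}
Write $A/B=\{a/b: a\in A,\ b\in B\}$. Cilleruelo and L\^e \cite[Question 3]{CL} asked, for $A=B$, whether $|A/B|\gg\alpha\beta XY$. Cilleruelo, Ramana and Ramar\'e \cite{CRR} showed that this is false, but that
\[
|A/B|\gg_\epsilon(\alpha\beta)^{1+\epsilon}XY\qquad\text{for every }\epsilon>0 .
\]
Shteinikov \cite{Sh22} later refined this bound by developing their method. In this paper we determine how much is really lost. Let
\[
\lambda_0=\frac{\sqrt{4\sqrt5-3}-1}{2}=0.71904\ldots,\qquad c=\log\frac1{\lambda_0}=0.32983\ldots,
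\]
so that $1+\lambda_0+\lambda_0^2=\sqrt5$. Our main result is the following.

\begin{theorem}\label{T1}
Suppose that \eqref{hyp} holds and that $L=\log(1/\alpha\beta)$ exceeds a suitable absolute constant. Then, with an absolute implied constant,
\[
|A/B|\ge\alpha\beta XY\exp\left(-\frac{cL}{\log L}\Big(1+O\Big(\frac{\log\log L}{\log L}\Big)\Big)\right).
\]
\end{theorem}

Here is an outline of the proof. The argument of \cite{CRR} counts pairs $(a,b)$ with a single greatest common divisor. We use instead the inequality
\begin{equation}\label{weighted}
|A/B|\ge\sum_{a\in A}\lambda_0^{\Omega(a)}\sum_{b\in B}\lambda_0^{\Omega(b)},
\end{equation}
where $\Omega$ counts prime factors with multiplicity. It holds for all finite sets of positive integers, with equality when $A=B$ is the set of divisors of the square of a squarefree number. In Section 2 we prove a version of \eqref{weighted} for functions. In Section 3 we apply this version to the small prime factors of $a$ and $b$, having first arranged that their large prime factors seldom coincide.

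The constant $c$ cannot be lowered, even when $A=B$ and $X$ is arbitrarily large.

\begin{theorem}\label{T2}
Let $\alpha>0$ be sufficiently small and put $L=\log(1/\alpha^2)$. For every $X\ge X_0(\alpha)$ there is a set of integers $A\subset[1,X]$ with $|A|\ge\alpha X$ and
\[
|A/A|\le\alpha^2X^2\exp\left(-\frac{cL}{\log L}\Big(1+O\Big(\frac1{\log L}\Big)\Big)\right).
\]
\end{theorem}

Since Theorem \ref{T1} is uniform in $X$ and $Y$, it applies to thin sets too. For $A,B\subset[1,Q]$ the divisor bound gives
\begin{equation}\label{thin}
|A/B|\ge|A||B|\exp\Big(-(C+o(1))\frac{\log Q}{\log\log Q}\Big)\qquad(Q\to\infty)
\end{equation}
with $C=2\log2$, and examples in \cite{CRR2} show that only the constant can be improved. Shteinikov asked in \cite{Sh17} whether it can be, and in \cite{Sh18} obtained $C=2\log2-0.098=1.288\ldots$; see also \cite{Sh23}.\footnote{We have had access only to abstracts of \cite{Sh22} and \cite{Sh23}, and so do not quote their bounds. The value $0.098$ is that of the arXiv version of \cite{Sh18}.}

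\begin{corollary}\label{C1}
The least $C$ for which \eqref{thin} holds for all sets of integers $A,B\subset[1,Q]$ is $2c=0.6596\ldots$.
\end{corollary}

Theorems \ref{T1} and \ref{T2} give the best bound in terms of the product $\alpha\beta$. The full problem is to estimate, for each pair $(\alpha,\beta)$, the quantity
\[
R(\alpha,\beta)=\inf\frac{|A/B|}{\alpha\beta XY},
\]
where the infimum is over all $X,Y,A,B$ satisfying \eqref{hyp}. To state the answer, call a pair $(\lambda,\mu)\in(0,1]^2$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_{k\in\mathbf Z}\ \max_{i-j=k}f_ig_j\ \ge\ \sum_{i\ge0}f_i\lambda^i\ \sum_{j\ge0}g_j\mu^j
\end{equation}
for all finitely supported sequences $(f_i)_{i\ge0}$ and $(g_j)_{j\ge0}$ of non-negative reals. Put
\[
\Phi(u,v)=\inf\big\{u\log(1/\lambda)+v\log(1/\mu):(\lambda,\mu)\text{ admissible}\big\}.
\]
This function is concave, non-decreasing in each variable and homogeneous of degree one. We shall see that
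\begin{equation}\label{Phi}
\Phi(u,u)=2cu,\qquad\quad \Phi(u,v)\sim u\log(v/u)\quad\text{as }v/u\to\infty .
\end{equation}
Finally, let $\rho$ be Dickman's function, and let $\kappa(\alpha)$ be the unique $\kappa\ge1$ with $\rho(\kappa)=\alpha$.

\begin{theorem}\label{T3}
Put $u=\log(1/\alpha)$ and $v=\log(1/\beta)$.

{\rm(i)} As $\alpha\to0$ we have, uniformly for $0<\beta\le\alpha$,
\[
R(\alpha,\beta)=\exp\Big(-(1+o(1))\frac{\Phi(u,v)}{\log u}\Big).
\]

{\rm(ii)} As $\beta\to0$ we have, uniformly for $\alpha$ in any compact subset of $(0,1]$,
\[
R(\alpha,\beta)=\big(\log(1/\beta)\big)^{-\kappa(\alpha)+o(1)} .
\]
\end{theorem}

As $R$ is symmetric, this determines $\log R$ asymptotically however $\alpha\beta$ tends to $0$. We have no closed form for $\Phi$ at a general ratio $v/u$, although Lemma \ref{minimal} reduces the admissibility of any given pair in $(0,1)^2$ to an inequality in finitely many variables. The examples needed for Theorems \ref{T2} and \ref{T3} are in Section 4.

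Section 5 concerns the problem that motivated \cite{CL} and \cite{CRR}. S\'ark\"ozy \cite{Sar} asked whether the products of two terms of a sequence of lower density $\alpha>0$ have infinitely many gaps bounded in terms of $\alpha$. B\'erczi \cite{Ber} obtained gaps $\ll\alpha^{-4}$ and S\'andor \cite{San} gaps $\ll\alpha^{-3}$. For two sequences, the bound $\ll_\epsilon(\alpha\beta)^{-1-\epsilon}$ was proved in \cite{CRR}, and the question was taken up again in \cite{Sh22}.

\begin{theorem}\label{T4}
Let $\mathcal A$ and $\mathcal B$ be sets of positive integers with upper asymptotic densities $\alpha,\beta>0$, and put $L=\log(1/\alpha\beta)$. Then infinitely many gaps between consecutive elements of $\{ab:a\in\mathcal A,\ b\in\mathcal B\}$ are at most
\[
\frac1{\alpha\beta}\exp\Big((c+o(1))\frac L{\log L}\Big),
\]
where $o(1)$ depends only on $L$ and tends to $0$ as $L\to\infty$.
\end{theorem}

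We do not claim that this last bound is optimal. Whether it can be replaced by $O(1/\alpha\beta)$ is not decided here.

Throughout, $p$ denotes a prime, and $u=\log(1/\alpha)$, $v=\log(1/\beta)$. A positive integer is \emph{$z$-smooth} if all its prime factors are $\le z$, and \emph{$z$-rough} if they are all $>z$. The \emph{$z$-smooth part} of $n$ is its largest $z$-smooth divisor. We write $\Psi(x,z)$ for the number of $z$-smooth integers up to $x$, and $V(z)=\prod_{p\le z}(1-1/p)^{-1}\asymp\log z$. Note that $R$ is non-decreasing in each variable, since for $\alpha'\le\alpha$ we may replace $(\alpha,X)$ by $(\alpha',\alpha X/\alpha')$ in \eqref{hyp}.

\section{A Weighted Inequality}

The left side of \eqref{adm} is the mass of a max-convolution. Bounding sumsets through one-dimensional inequalities for max-convolutions is a known method; see \cite{BDFKK}, \cite{MRSZ}, \cite{BIKM} and \cite{GR}. From these works we take the induction on the dimension, the use of lattice paths and the study of ties at a minimiser. What we have to supply is the sharp inequality for the weights $\lambda^i$ and $\mu^j$.

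Fix $\lambda,\mu\in(0,1)$. For non-negative vectors $f=(f_0,\dots,f_{m-1})$ and $g=(g_0,\dots,g_{n-1})$ put $F=\sum f_i\lambda^i$ and $G=\sum g_j\mu^j$. A \emph{path} is a sequence of points $(i,j)$ from $(0,n-1)$ to $(m-1,0)$ in which each step either raises the row index $i$ by one or lowers the column index $j$ by one. Its \emph{weight} is the sum of $f_ig_j$ over its points. Let $M$ be the largest weight of a path, and call a path of weight $M$ \emph{maximal}.

Since $i-j$ increases along a path, $M$ is at most the left side of \eqref{adm}. So if $(\lambda,\mu)$ is not admissible, there are pairs $(f,g)$ with $M<FG$. Call such a pair \emph{minimal} if $m+n$ is as small as possible and $M/(FG)$ is as small as possible for these $m$ and $n$. Minimal pairs exist by compactness, as we may scale so that $F=G=1$. Everything is symmetric under the exchange of $(f,\lambda)$ with $(g,\mu)$.

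\begin{lemma}\label{minimal}
Suppose that $(\lambda,\mu)\in(0,1)^2$ is not admissible. Every minimal pair has the following properties.

{\rm(i)} We have $m,n\ge2$, and all the $f_i$ and $g_j$ are positive.

{\rm(ii)} We have $(1-\lambda)F<f_0<\mu^{n-1}F$ and $(1-\mu)G<g_0<\lambda^{m-1}G$.

{\rm(iii)} The slopes $s_i=f_i/f_{i-1}$ and $t_j=g_{j-1}/g_j$ satisfy $s_1\ge\dots\ge s_{m-1}$ and $t_{n-1}\ge\dots\ge t_1$.

\noindent Moreover, some minimal pair satisfies

{\rm(iv)} $\{s_1,\dots,s_{m-1}\}=\{t_1,\dots,t_{n-1}\}$ as sets.
\end{lemma}

\begin{proof}
(i) If $m=1$ or $n=1$ then $M=\sum f_i\sum g_j\ge FG$. If some $f_i$ is zero, delete it and renumber. This does not decrease $F$. Nor does it increase $M$, because any path for the shorter pair extends to a path for $(f,g)$. This contradicts the minimality of $m+n$.

(ii) Deleting $g_{n-1}$ and using the minimality of $m+n$, we get
\[
FG>M\ge f_0g_{n-1}+F(G-\mu^{n-1}g_{n-1}),
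\]
so $f_0<\mu^{n-1}F$. Deleting $f_0$ and renumbering, we get $FG>M\ge\lambda^{-1}(F-f_0)G$, so $f_0>(1-\lambda)F$.

(iii) Suppose that $f_i^2<f_{i-1}f_{i+1}$. Let a maximal path occupy the columns $j_2\le j\le j_1$ in row $i$, and suppose that $j_2<j_1$. Put $\sigma=\sum_{j_2<j\le j_1}g_j$ and $\sigma'=\sum_{j_2\le j<j_1}g_j$. The passage from column $j_1$ to column $j_2$ could have been made in row $i-1$ or in row $i+1$. Maximality therefore gives $f_i\sigma\ge f_{i-1}\sigma'$ and $f_i\sigma'\ge f_{i+1}\sigma$, whose product contradicts our assumption.

Thus each maximal path has a single point $(i,j)$ in row $i$, and also contains $(i+1,j)$. Transferring a small amount from $f_{i+1}$ to $f_i$ then increases $F$ without increasing $M$, which is impossible. Hence $f_i^2\ge f_{i-1}f_{i+1}$, and likewise for $g$.

(iv) Each step of a path multiplies the current term $f_ig_j$ by the corresponding slope. By (iii), the maximal paths of a minimal pair are therefore exactly those that use the $m+n-2$ slopes in non-increasing order. They all have the same sequence of terms.

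Choose a minimal pair with the greatest number of coincidences $s_i=t_j$, and suppose that some $s_i$ differs from every $t_j$. Multiply $f_i,\dots,f_{m-1}$ by $\theta$. This replaces $s_i$ by $\theta s_i$ and changes no other slope. Let $I\subset(0,\infty)$ be the largest open interval containing $1$ on which $\theta s_i$ differs from every $t_j$.

The set of $\theta\in I$ giving a minimal pair is closed in $I$. It is also open. Indeed, at such a $\theta$ all maximal paths enter row $i$ at the same step, so $M$ is an affine function of $\theta$ nearby. So is $F$, and a ratio of affine functions with an interior minimum is constant. Hence the pair is minimal throughout $I$, and by continuity at the left endpoint of $I$. This endpoint is not $0$, by (i), so it gives a minimal pair with more coincidences. This contradiction and the symmetric one prove (iv).
\end{proof}

\begin{proposition}\label{local}
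The pair $(\lambda_0,\lambda_0)$ is admissible, and so is $(\lambda,1-\lambda)$ for every $\lambda\in(0,1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{minimal}, a pair in $(0,1)^2$ that is not admissible has $1-\lambda<\mu^{n-1}\le\mu$. This gives the second assertion.

Now let $\lambda=\mu=\lambda_0$. To five decimal places,
\[
\lambda=0.71904,\quad\lambda^2=0.51702,\quad\lambda^3=0.37176,\quad\lambda^4=0.26731,\quad\lambda^5=0.19221,
\]
and $\eta:=\lambda+\lambda^3-1=0.09081$. Suppose that $(f,g)$ is a minimal pair satisfying (iv). Since $\lambda^4<1-\lambda$, (ii) gives $m,n\le4$. By symmetry we may assume that $2\le n\le m\le4$.

If $m=4$ then $g_1>g_0$. For otherwise $g$ is non-increasing by (iii), and $\lambda^3G\le\lambda^3(\sqrt5+\lambda^3)g_0<g_0$, contrary to (ii). Likewise, if $n=4$ then $f_1>f_0$.

We reach a contradiction by showing that $D=M-FG\ge0$ in every case. We scale $f$ and $g$ freely, and compute $M$ by taking the slopes in non-increasing order.

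\medskip\noindent
\emph{Case $n=2$.} By (iv), $g=(t,1)$ and $f=(1,t,\dots,t^{m-1})$, so $M=1+t+\dots+t^m$. If $m=2$ then
\[
D=(1-\lambda)(1+t^2)-\lambda^2t\ge(2-2\lambda-\lambda^2)t>0 .
\]
If $m=3$ then, on comparing coefficients,
\[
D=(1-\lambda)-\lambda^2t-\eta t^2+(1-\lambda^2)t^3\ge(t-0.7)^2(0.48t+0.57)\ge0 .
\]
If $m=4$ then (ii) gives $t<\lambda^3(t+\lambda)$, so $t<0.43$. Hence
\[
D=(1-\lambda)-\lambda^2t-\eta t^2+(1-\lambda^2-\lambda^4)t^3+(1-\lambda^3)t^4\ge0.28-0.52t-0.1t^2>0 .
\]

\medskip\noindent
\emph{Case $m=n=3$.} Here $f=(x,1,y)$ and $g=(y,1,x)$ with $xy\le1$, and $M=x^2+x+1+y+y^2$. So $D$ equals
\[
D_3=(1-\lambda^2)(1+x^2+y^2)-\eta(x+y)-(1+\lambda^4)xy .
\]
The relation $(1+\lambda+\lambda^2)^2=5$ says that $1+\lambda^4=3(1-\lambda^2)-2\eta$. Therefore
\begin{equation}\label{D3}
D_3=(1-\lambda^2-\eta)(1-xy)+\Big(1-\lambda^2-\frac\eta4\Big)(x-y)^2+\frac\eta4(x+y-2)^2\ge0 .
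\end{equation}

\medskip\noindent
\emph{Case $m=4$, $n=3$.} Here $g=(y,1,x)$ with $xy\le1$ and $y<1$, and $f$ is either $(x,1,y,y^2)$ or $(x^2,x,1,y)$.

In the first case $D=D_3+y^2\big((1-\lambda^3)y-\lambda^4-\lambda^5x\big)$. Put $d=x-y$. By \eqref{D3} we have $D_3\ge0.3(1-xy)+0.46d^2$, and so
\[
D\ge0.3-0.57y^2+0.43y^3+0.46d^2-0.5y|d|\ge0.3-0.71y^2+0.43y^3 .
\]
The last polynomial decreases on $[0,1]$ and is positive at $1$.

In the second case $M=x^3+x^2+x+1+y+y^2$, and
\[
D=(1-\lambda^3)(1+y^2)+(1-\lambda^2-\lambda^4)(x+y)-\eta x^2+(1-\lambda^2)x^3-(\lambda+\lambda^5)xy-x^2y .
\]
We use $x^2y\le x$ and $x^3\ge x^2+x-1$, and then minimise over real $y$. This gives
\begin{align*}
D&\ge0.145-0.302x+0.215y+0.392x^2-0.912xy+0.628y^2\\
&\ge0.12-0.15x+0.06x^2>0 .
\end{align*}

\medskip\noindent
\emph{Case $m=n=4$.} Here $s_1=t_3=1/x$ and $s_3=t_1=y$, with $x,y<1$.

Suppose first that $s_2=t_2$. We may then take $g_j=f_{3-j}$, and $M=\sum f_i^2+\sum f_if_{i+1}$. This quadratic form is positive definite and invariant under reversal, so it does not increase when $f$ is replaced by $(f+g)/2$. After scaling, $(f+g)/2=(w,1,1,w)$ with $0<w<1$. Hence
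\[
M\ge3+2w+2w^2\ge(1.24+1.38w)^2\ge\Big(\frac{F+G}2\Big)^2\ge FG .
\]

If $s_2\ne t_2$ then $\{s_2,t_2\}=\{1/x,y\}$ by (iv). So either
\[
f=(x,1,y,y^2),\ g=(y,1,x,x^2)\qquad\text{or}\qquad f=(x^2,x,1,y),\ g=(y^2,y,1,x).
\]
In both cases $2M=W(x)+W(y)$, where $W(x)=1+2x+2x^2+2x^3$. Also $F+G=P(x)+P(y)$, where $P(x)$ is respectively
\[
\lambda+(1+\lambda^2)x+\lambda^3x^2\qquad\text{or}\qquad\lambda^2+(\lambda+\lambda^3)x+x^2 .
\]
The first polynomial minus the second is concave, positive at $0$ and zero at $1$. So in both cases $P(x)\le0.72+1.52x+0.38x^2$ on $[0,1]$. On this interval we get
\[
W(x)-P(x)^2\ge0.29-0.86x^2+0.7x^3\ge0.13-0.7x^2(1-x)>0 .
\]
Thus $FG\le\frac14(P(x)+P(y))^2\le\frac12(P(x)^2+P(y)^2)\le M$.
\end{proof}

\begin{corollary}
The relations \eqref{Phi} hold. Moreover $\Phi(u,v)\le c(u+v)$, and $\Phi(u,v)\gg u\log(2v/u)$ for $v\ge u>0$.
\end{corollary}

\begin{proof}
Proposition \ref{local} gives $\Phi(u,v)\le c(u+v)$. With $\lambda=1/(1+r)$ it also gives $\Phi(1,r)\le\log(1+r)+1$.

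Now let $(\lambda,\mu)$ be any admissible pair. Taking $f=g=(1,1,1)$ in \eqref{adm} and using the Cauchy--Schwarz inequality, we get $5\ge(1+\sqrt{\lambda\mu}+\lambda\mu)^2$. So $\lambda\mu\le\lambda_0^2$, and $\Phi(1,1)=2c$.

Next let $r$ be large and $n=\lceil\log r/\log2\rceil$. Take $f=(1,\frac12)$ and $g_j=2^{j-n+1}$ for $0\le j<n$. The left side of \eqref{adm} is less than $2$, so $(1+\lambda/2)\mu^{n-1}(1-2^{-n})\le1$. Thus $\lambda\ll n\log(1/\mu)+1/r$. It follows that either $r\log(1/\mu)\ge\log r$ or $\lambda\ll(\log r)^2/r$. Hence $\Phi(1,r)\ge\log r-O(\log\log r)$. This proves \eqref{Phi}, and the last assertion follows by monotonicity.
\end{proof}

We now pass from one prime to many. For finitely supported non-negative functions $f,g$ on the positive integers, put
\[
H(f,g)=\sum_{r\in\mathbf Q_{>0}}\ \max_{s/t=r}f(s)g(t).
\]
For indicator functions, the next proposition gives \eqref{weighted}.

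\begin{proposition}\label{tensor}
If $(\lambda,\mu)$ is admissible, then
\[
H(f,g)\ge\sum_sf(s)\lambda^{\Omega(s)}\sum_tg(t)\mu^{\Omega(t)} .
\]
\end{proposition}

\begin{proof}
We use induction on the number of primes dividing some element of the two supports. If there are none, the claim is trivial. Otherwise let $p$ be one of them. Put $f^{(i)}(s)=f(p^is)$ for $p\nmid s$ and $f^{(i)}(s)=0$ for $p\mid s$, and define $g^{(j)}$ similarly. Sorting the rationals $r$ by their $p$-adic valuation $k$, we get
\[
H(f,g)\ge\sum_k\max_{i-j=k}H(f^{(i)},g^{(j)}).
\]
Apply the induction hypothesis to each term on the right. Then apply \eqref{adm} to the sequences $\sum_sf^{(i)}(s)\lambda^{\Omega(s)}$ and $\sum_tg^{(j)}(t)\mu^{\Omega(t)}$.
\end{proof}

\section{Proof of the Bounds}

Let $h$ be completely multiplicative with $1\le h(p)<p$. Then $h=1*h'$ with $h'\ge0$, and so, for all $X\ge1$,
\begin{equation}\label{moment}
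\sum_{n\le X}h(n)\le X\sum_{d\ge1}\frac{h'(d)}d\le X\exp\Big(\sum_p\frac{h(p)-1}{p-h(p)}\Big).
\end{equation}

Given $z$ and a $z$-smooth integer $s$, the \emph{fibre} $A(s)$ is the set of $z$-rough $m$ with $sm\in A$. The set $A/B$ contains each of the sets $(s/t)\cdot(A(s)/B(t))$, and two of these are disjoint when they have different values of $s/t$. Thus, for any finite $A$ and $B$,
\begin{equation}\label{fibres}
|A/B|\ge\sum_r\max_{s/t=r}|A(s)/B(t)|,
\end{equation}
where $s$ and $t$ are $z$-smooth.

\begin{lemma}\label{coprime}
Assume \eqref{hyp}. Let $0<\delta<1$, and let $z\ge6$ be an integer with $\delta\alpha z\ge2(v+5)V(z)$. Then there are $A'\subset A$ and $B'\subset B$ with $|A'|\ge(1-\delta)\alpha X$ and $|B'|\ge\beta Y/2$ such that every non-empty fibre $A'(s)$ has at least $\delta\alpha X/(sV(z))$ elements, and
\[
|A'(s)/B'(t)|\ge\tfrac12|A'(s)||B'(t)|\qquad\text{for all $z$-smooth $s$ and $t$.}
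\]
\end{lemma}

\begin{proof}
Obtain $A'$ by discarding the fibres with $|A(s)|<\delta\alpha X/(sV(z))$. Since $\sum_s1/s=V(z)$, at most $\delta\alpha X$ elements are lost.

Let $B'$ be the set of $b\in B$ with $\sum_{p\mid b,\,p>z}1/p\le(v+5)/z$. Apply \eqref{moment} with $h(p)=e^{z/p}$ for $p>z$ and $h(p)=1$ otherwise. The sum over $p$ is at most $4z\sum_{p>z}p^{-2}\le4$. Hence $|B\setminus B'|\le e^{4-(v+5)}Y\le\beta Y/2$.

Suppose that $A'(s)$ is non-empty and $m\in B'(t)$. The number of integers up to $X/s$ that share a prime factor with $m$ is at most
\[
\frac Xs\cdot\frac{v+5}z\le\frac{\delta\alpha X}{2sV(z)}\le\frac12|A'(s)| .
\]
So at least half of the pairs in $A'(s)\times B'(t)$ are coprime, and these have distinct quotients.
\end{proof}

\begin{proposition}\label{lower}
If $u$ is sufficiently large and $v\ge u$, then
\[
\log\frac1{R(\alpha,\beta)}\le\Big(1+O\Big(\frac{\log\log u}{\log u}\Big)\Big)\frac{\Phi(u,v)}{\log u}+O(E),\qquad E=\frac u{(\log u)^2}+\log v .
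\]
\end{proposition}

\begin{proof}
Assume \eqref{hyp}. Apply Lemma \ref{coprime} with $\delta=\frac12$ and $z=\lceil(v/\alpha)^2\rceil$. Put
\[
y=\frac u{(\log u)^2},\qquad w=\max(2y,v^{1/u}).
\]
Then $w<z$ and $\log z/\log w\ll u$, so $\sum_{w<p\le z}1/p\ll\log u$. Let $\Omega^*(n)$ count, with multiplicity, the prime factors of $n$ in $(w,z]$. By \eqref{moment},
\[
\sum_{n\le x}y^{\Omega^*(n)}\le x\exp\big(O(u/\log u)\big)\qquad(x\ge1).
\]
Set $\xi=(1+C/\log u)/\log y$ with $C$ a large absolute constant. Then at most $\alpha X/4$ integers $n\le X$ have $\Omega^*(n)>\xi u$, and at most $\beta Y/4$ integers $n\le Y$ have $\Omega^*(n)>\xi v$. Remove them from $A'$ and $B'$ respectively. This removes only whole fibres, and leaves sets $A''$ and $B''$ with $|A''|\ge\alpha X/4$ and $|B''|\ge\beta Y/4$.

Divide the elements of $A''$ into classes according to their $w$-smooth part. Let $A^*$ be a largest class, with $w$-smooth part $d$. We claim that
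\begin{equation}\label{class}
|A^*|\ge\alpha Xe^{-O(E)} .
\end{equation}
Suppose first that $w=2y$, and put $\epsilon=(\log u)^{-2}$. The class with smooth part $k$ has at most $\min(|A^*|,X/k)\le|A^*|^{1-\epsilon}(X/k)^\epsilon$ elements. Summing over $k$ gives
\[
\frac\alpha4\le\Big(\frac{|A^*|}X\Big)^{1-\epsilon}\prod_{p\le w}(1-p^{-\epsilon})^{-1}.
\]
The logarithm of the product is $\ll\pi(w)\log(1/\epsilon)\ll u/(\log u)^2$, and \eqref{class} follows. Suppose next that $w=v^{1/u}$. Apply \eqref{moment} with $h(p)=p^{1/\log w}$ for $p\le w$ and $h(p)=1$ otherwise. This gives $\sum_{n\le X}h(n)\ll X$. So all but $\alpha X/8$ of the integers up to $X$ have $w$-smooth part at most $w^{u+O(1)}\le v^2$. Hence $|A^*|\ge\alpha X/(8v^2)$, and \eqref{class} holds again.

Now let $B_k$ be the set of elements of $B''$ with $w$-smooth part $k$. The sets $A^*/B_k$ are pairwise disjoint. For $s$ and $t$ composed of primes in $(w,z]$, put $f(s)=|A''(ds)|$ and $g(t)=|B''(kt)|$, and let $f$ and $g$ vanish elsewhere. If $(\lambda,\mu)$ is admissible, then \eqref{fibres}, Lemma \ref{coprime} and Proposition \ref{tensor} give
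\[
|A^*/B_k|\ge\tfrac12H(f,g)\ge\tfrac12\lambda^{\xi u}\mu^{\xi v}|A^*||B_k| .
\]
Summing over $k$ and optimising over $(\lambda,\mu)$, we obtain
\[
|A/B|\ge\alpha\beta XY\exp\big(-\xi\Phi(u,v)-O(E)\big).
\]
It remains to note that $\xi\log u=1+O(\log\log u/\log u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $u\le v$. As $R$ is monotone, we may apply Proposition \ref{lower} with $u'=\max(u,L/\log L)$ in place of $u$. We have $u'\le v$ and $\log u'=\log L+O(\log\log L)$. Also $\Phi(u',v)\le cL(1+1/\log L)$ and $E\ll L/(\log L)^2$. The theorem follows.
\end{proof}

Since $\Phi(u,v)\gg u\log(2v/u)$, we have $E=o(\Phi(u,v)/\log u)$ as $u\to\infty$, uniformly for $v\ge u$. Proposition \ref{lower} therefore also gives the lower bound for $R$ in Theorem \ref{T3}(i).

For part (ii) we need three classical facts; see \cite[Chapters III.5 and III.6]{Ten}. Uniformly for $z\ge2$ and $t\ge1$,
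\begin{equation}\label{smooth}
\Psi(z^t,z)=z^t\big(\rho(t)+O(1/\log z)\big)\qquad\text{and}\qquad\Psi(z^t,z)\ll z^te^{-t/2}.
\end{equation}
Also, the number of $z$-rough integers in $(1,x]$ is at most $(1+o(1))x/\log z$ as $z\to\infty$, uniformly in $x$. This comes from the asymptotic formula involving Buchstab's function, which is at most $1$.

\begin{proposition}\label{lower2}
For fixed $\alpha\in(0,1]$ we have $R(\alpha,\beta)\ge v^{-\kappa(\alpha)-o(1)}$ as $\beta\to0$.
\end{proposition}

\begin{proof}
Fix $k>\kappa(\alpha)$. We first show that, as $z\to\infty$ and uniformly in $X$, at most $(\rho(k)+o(1))X$ integers up to $X$ have $z$-smooth part greater than $z^k$.

We may suppose that $X=z^\ell$ with $\ell>k$. At most $(\rho(\ell)+o(1))X$ of the integers in question are $z$-smooth. The number of the others is at most
\[
(1+o(1))\frac X{\log z}\sum_{\substack{z^k<s\le X\\ s\ z\text{-smooth}}}\frac1s\le X\Big(\int_k^\ell\rho(t)\,dt+o(1)\Big),
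\]
by partial summation, \eqref{smooth} and dominated convergence. For $t>1$ we have $t\rho(t)=\int_{t-1}^t\rho\le\rho(t-1)=-t\rho'(t)$. So the integral is at most $\rho(k)-\rho(\ell)$, which proves the claim.

Assume \eqref{hyp}, and fix $\delta>0$ with $\rho(k)<(1-\delta)\alpha$. For large $v$, Lemma \ref{coprime} applies with $z=\lceil v(\log v)^2\rceil$. By the claim, $A'$ has a non-empty fibre $A'(s)$ with $s\le z^k$. Using only this $s$ in \eqref{fibres}, we get
\[
|A/B|\ge\tfrac12|A'(s)||B'|\ge\frac{\delta\alpha\beta XY}{4z^kV(z)}=\alpha\beta XYv^{-k-o(1)} .\qedhere
\]
\end{proof}

\section{Extremal Examples}

The example in \cite[Section 3]{CRR} consists of multiples of squarefree integers with a prescribed number of prime factors. To reach the constant $c$ we use the case of equality in \eqref{weighted} instead.

\begin{proof}[Proof of Theorem \ref{T2} and Corollary \ref{C1}]
Put
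\[
\gamma=\frac{\lambda_0+2\lambda_0^2}{\sqrt5}=0.784\ldots,\qquad n=\Big\lfloor\frac u{\gamma(\log u+2)}\Big\rfloor .
\]
Let $N$ be the product of the first $n$ primes, and $P$ the largest of them. Then $P\sim u/\gamma$, so $\log P\le\log u+1$. Let $S_k$ be the set of divisors $s$ of $N^2$ with $\Omega(s)=k$.

The numbers $5^{-n/2}\lambda_0^k|S_k|$ give the distribution of a sum of $n$ independent random variables with values in $\{0,1,2\}$ and mean $\gamma$. By Chebyshev's inequality there is a $k$ with $|k-\gamma n|\le2\sqrt n$ and $\lambda_0^k|S_k|\gg5^{n/2}/\sqrt n$. For $S=S_k$ we then have
\begin{equation}\label{SS}
|S/S|\le5^n\ll ne^{-2ck}|S|^2,\qquad k=\frac u{\log u}\Big(1+O\Big(\frac1{\log u}\Big)\Big).
\end{equation}
Moreover $k\log P\le u-u/(\log u+2)+O(\sqrt{u\log u})$, so $P^kV(P)<1/\alpha$ when $\alpha$ is small.

The $P$-rough integers have density $1/V(P)$. So for large $X$ we can choose a set $\mathcal M$ of $\lceil\alpha X/|S|\rceil$ of them in $[1,X/P^k]$. Let $A=\{sm:s\in S,\ m\in\mathcal M\}$. Then $A\subset[1,X]$ and $|A|=|S||\mathcal M|\ge\alpha X$, while
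\[
|A/A|\le|S/S||\mathcal M|^2\ll ne^{-2ck}\alpha^2X^2 .
\]
Since $L=2u$, Theorem \ref{T2} follows.

With $\alpha=1/Q$ we have $S\subset[1,Q]$, so \eqref{SS} shows that \eqref{thin} fails for $C<2c$. On the other hand, the monotonicity of $R$ gives $|A/B|\ge R(1/Q,1/Q)|A||B|$ for all $A,B\subset[1,Q]$. So \eqref{thin} holds with $C=2c$, by Theorem \ref{T1}.
\end{proof}

We turn to the upper bounds for $R$ in Theorem \ref{T3}. For finite non-empty sets $S,T$ of positive integers, put
\[
\Delta(S,T)=\log\frac{|S||T|}{|S/T|}.
\]
Taking $X=|S|/\alpha$ and $Y=|T|/\beta$, we see that
\begin{equation}\label{test}
\log\frac1{R(\alpha,\beta)}\ge\Delta(S,T)\qquad\text{if }\max S\le e^u|S|\text{ and }\max T\le e^v|T| .
\end{equation}
Relabelling the primes does not change $\Delta$. If the pairs $(S,T)$ and $(S',T')$ involve disjoint sets of primes, then $\Delta(SS',TT')=\Delta(S,T)+\Delta(S',T')$.

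\begin{lemma}\label{dual}
Let $r,\epsilon>0$. There are $\tau>0$ and sets $S,T$ such that $\Omega\le\tau$ on $S$, $\Omega\le r\tau$ on $T$, and $\Delta(S,T)\ge\tau(\Phi(1,r)-\epsilon)$.
\end{lemma}

\begin{proof}
For $x,y\ge0$ let $\psi(x,y)$ be the supremum of $\Delta(S,T)$ over sets with $\Omega\le x$ on $S$ and $\Omega\le y$ on $T$. By \eqref{weighted} we have $0\le\psi(x,y)\le c(x+y)$, and by the preceding remarks $\psi$ is superadditive. Hence
\[
\Phi^*(x,y):=\sup_{\tau>0}\frac{\psi(\tau x,\tau y)}\tau=\lim_{\tau\to\infty}\frac{\psi(\tau x,\tau y)}\tau
\]
is finite, non-negative, homogeneous and superadditive, and therefore concave. It suffices to show that $\Phi^*(1,r)\ge\Phi(1,r)$.

There are $a,b\ge0$ such that $\Phi^*(x,y)\le ax+by$ for all $x,y\ge0$, with equality at $(1,r)$. So it is enough to prove that $(\lambda,\mu)=(e^{-a},e^{-b})$ is admissible. We use the tensor power trick.

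Let $(f_i)$ and $(g_j)$ be as in \eqref{adm}, and let $h$ be the left side of that inequality. Take distinct primes $p_1,\dots,p_n$. Put $\tilde f(p_1^{i_1}\cdots p_n^{i_n})=f_{i_1}\cdots f_{i_n}$, let $\tilde f$ vanish elsewhere, and define $\tilde g$ similarly. Then $H(\tilde f,\tilde g)=h^n$. Divide the supports of $\tilde f$ and $\tilde g$ into classes according to how often each exponent occurs. There are $n^{O(1)}$ classes, and on each of them both $\Omega$ and the relevant function are constant. Let $S$ and $T$ be classes for $\tilde f$ and $\tilde g$, on which $\Omega$ equals $x$ and $y$. As $\Delta(S,T)\le ax+by$, we have $|S/T|\ge\lambda^x\mu^y|S||T|$. Therefore
\[
h^n\ge\sum_{s\in S}\tilde f(s)\lambda^{\Omega(s)}\sum_{t\in T}\tilde g(t)\mu^{\Omega(t)} .
\]
Summing over $S$ and $T$ gives $n^{O(1)}h^n\ge(\sum f_i\lambda^i\sum g_j\mu^j)^n$. Taking $n$th roots and letting $n\to\infty$, we obtain \eqref{adm}.
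\end{proof}

When $v/u$ is large, we use the familiar fact that the lattice points of a simplex have few sums; compare \cite{HRY}.

\begin{lemma}\label{simplex}
Let $N$ be a product of $n$ distinct primes, let $K,\ell\ge1$ be integers, and let $0<\theta<1$. There is a non-empty set $T$ of divisors of $N^{\ell-1}$ such that
\[
|S/T|\le\theta^{-K}(1-\theta)^{-1}(1-\theta^\ell)^{-n}|T|
\]
for every set $S$ of integers $s$ composed of these primes and satisfying $\Omega(s)\le K$.
\end{lemma}

\begin{proof}
Let $a_j$ be the number of divisors $d$ of $N^{\ell-1}$ with $\Omega(d)=j$. Let $b_j$ be the number of integers composed of the $n$ primes with $\Omega\le j$. Then
\[
\sum_{j\ge0}a_j\theta^j=\Big(\frac{1-\theta^\ell}{1-\theta}\Big)^n,\qquad\sum_{j\ge0}b_{j+K}\theta^j\le\frac{\theta^{-K}}{(1-\theta)^{n+1}} .
\]
So some $j$ has $a_j>0$ and $b_{j+K}\le\theta^{-K}(1-\theta)^{-1}(1-\theta^\ell)^{-n}a_j$. Let $T$ consist of the numbers $N^{\ell-1}/d$ with $d$ counted by $a_j$. Then $|T|=a_j$ and $|S/T|\le b_{j+K}$.
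\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) It remains to show that $\log(1/R)\ge(1-o(1))\Phi(u,v)/\log u$ along every sequence with $v\ge u\to\infty$. Passing to a subsequence, we may assume that one of the three cases below holds. Fix a small $\epsilon>0$, which we let tend to $0$ at the end of each case.

\medskip\noindent
\emph{Case 1: $v/u\to r<\infty$.} Take $\tau,S,T$ from Lemma \ref{dual}. Multiply together $n=\lfloor(1-\epsilon)u/(\tau\log u)\rfloor$ copies of $(S,T)$, placed on disjoint sets among the first $O_{r,\epsilon}(n)$ primes. These primes are $O_{r,\epsilon}(u)$, so for large $u$ the resulting sets lie in $[1,e^u]$ and $[1,e^v]$. By \eqref{test},
\[
\log(1/R)\ge n\tau(\Phi(1,r)-\epsilon).
\]
This suffices, because $\Phi(u,v)\sim u\Phi(1,r)$ by continuity.

\medskip\noindent
\emph{Case 2: $v/u\to\infty$ and $\log v\le(\log u)^2$.} Put
\[
k=\lfloor(1-\epsilon)u/\log u\rfloor,\qquad q=\lfloor(v/u)^{1-\epsilon}\rfloor,\qquad n=kq .
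\]
Let $S$ be the set of products of $k$ distinct primes among the first $n$. The largest of these primes is $P\ll n\log n$. We have $|S|=\binom nk\ge q^k$ and $P/q\ll k\log n\ll u\log u$. Hence $\max S\le(P/q)^k|S|\le e^u|S|$.

Apply Lemma \ref{simplex} with $K=k$, $\theta=\frac12$ and $\ell=\lceil\log q/\log2\rceil$. It gives $T$ with $|S/T|\le e^{O(k)}|T|$ and
\[
\log\max T\le\ell n\log P\ll uq(\log q)^2=o(v).
\]
By \eqref{test} we get $\log(1/R)\ge k\log q-O(k)$, which suffices by \eqref{Phi}.

\medskip\noindent
\emph{Case 3: $\log v>(\log u)^2$.} The following construction needs only that $v\to\infty$. Put $P=\lfloor v/(\log v)^3\rfloor$, and suppose that the real number $k\ge1$ satisfies
\begin{equation}\label{kcond}
\Psi(P^k,P)\ge\alpha P^k .
\end{equation}
Let $S$ be the set of $P$-smooth integers up to $P^k$, so that $\max S\le e^u|S|$. Apply Lemma \ref{simplex} to the primes up to $P$, with
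\[
K=\lceil k\log P/\log2\rceil,\qquad\theta=e^{-1/\log P},\qquad\ell=\lceil(\log P)^2\rceil .
\]
It gives $T$ with $|S/T|\ll e^{2k}|T|\log P$ and $\log\max T\ll P(\log P)^2=o(v)$. By \eqref{test} and \eqref{kcond},
\begin{equation}\label{far}
\log(1/R)\ge k\log P-u-O(k+\log\log P)=(1+o(1))k\log v-u .
\end{equation}

Canfield, Erd\H os and Pomerance \cite[Theorem 3.1]{CEP} proved that $\Psi(x,x^{1/k})\ge xk^{-(1+o(1))k}$ as $k\to\infty$, uniformly for $x\ge1$. So \eqref{kcond} holds with $k=(1-\epsilon)u/\log u$. In the present case $u=o(k\log v)$ and $\log v\sim\log(v/u)$, so \eqref{far} suffices by \eqref{Phi}.

\medskip
(ii) Fix $\alpha$. If $\alpha<1$, then \eqref{smooth} shows that \eqref{kcond} holds for any fixed $k\in[1,\kappa(\alpha))$ once $v$ is large. If $\alpha=1$, it holds with $k=1=\kappa(1)$. So \eqref{far} gives $R(\alpha,\beta)\le v^{-\kappa(\alpha)+o(1)}$, and Proposition \ref{lower2} gives the reverse inequality. The convergence is uniform on compact subsets of $(0,1]$ because $R$ is monotone in $\alpha$ and $\kappa$ is continuous.
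\end{proof}

\section{Gaps in Product Sequences}

We prove Theorem \ref{T4} by the pigeonhole argument of \cite{CL} and \cite{CRR}. There are arbitrarily large $X$ and $Y$ for which the sets $A=\mathcal A\cap(X/2,X]$ and $B=\mathcal B\cap(Y/2,Y]$ satisfy $|A|\ge\alpha X/4$ and $|B|\ge\beta Y/4$. Otherwise, summing over dyadic intervals would contradict the values of the upper densities.

Put $R=R(\alpha/4,\beta/4)$, which is positive by Theorem \ref{T1} and monotonicity. The set $A/B$ lies in $(0,2X/Y)$ and has at least $R\alpha\beta XY/16$ elements. So when $XY$ is large, two distinct elements $a/b$ and $a'/b'$ differ by $O(1/(R\alpha\beta Y^2))$. Multiplying by $bb'\le Y^2$, we find that
\[
0<|ab'-a'b|\ll\frac1{\alpha\beta R}.
\]
Both products exceed $XY/4$, so we obtain infinitely many gaps of at most this size. Finally, Theorem \ref{T1} gives $1/R\le\exp((c+o(1))L/\log L)$. \qed

\end{document}
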